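\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{finding}{Finding}
\newcommand{\eps}{\varepsilon}

\title{Slime mould logical gates:\\ arbitrary reliability at optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plasmodium of \emph{Physarum polycephalum} travelling in agar channels is known to
implement two logical gates, with reliabilities of 69\% and 59\%. We model networks
of these gates using their published error frequencies. We prove that such networks
compute every Boolean function with error below any given $\delta>0$. Each input is
inoculated once, channels neither fork nor cross, and no component better than the
two measured gates is used. If channels may bridge one another, a one-bit half-adder
takes $O(\log^2(1/\delta))$ gates and no auxiliary plasmodia. We prove that this
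order is optimal. The results hold for all gate probabilities within $0.06$ of the
measured ones, and the designs tolerate small history-dependent changes of these
probabilities. The work is theoretical.
\end{abstract}

\section{Introduction}

The slime mould \emph{Physarum polycephalum} spends its vegetative phase as a
plasmodium, a giant amoeboid cell. In a narrow strip of non-nutrient agar the
plasmodium advances as a compact front. Where strips meet, the route of one front
depends on the presence of another, so a junction can act as a logical gate.

In 2004 Tsuda, Aono and Gunji~\cite{tsuda} built gates driven by chemotaxis. In 2010
Adamatzky~\cite{adamatzky} built two ballistic gates, $P_1$ and $P_2$, with
reliabilities of 69\% and 59\%. His half-adder needed two copies of each input and
worked only in simulation. Later work produced another simulated adder~\cite{jones},
and microfluidic~\cite{schubert} and optically coupled~\cite{mayne} gates. Whiting,
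de Lacy Costello and Adamatzky~\cite{whiting} reached accuracies from 77.8\% to
91.7\% with gates based on oscillation frequency. Their half-adder and full adder,
in which software links the gates, reached 65\% and 58.8\%. Jones, Whiting and
Adamatzky~\cite{quantitative} point to three obstacles to larger circuits: fan-out,
crossing of channels, and growth of error under cascading.

The theory of noisy circuits~\cite{neumann,dobrushin,pippenger,shutty} does not
remove these obstacles, because it takes faultless copying of signals for granted.
Its noise levels are also much lower. Two-input gates with symmetric noise above
$(1-1/\sqrt2)/2\approx14.6\%$ cannot support reliable computation~\cite{evans},
while single outputs of $P_1$ and $P_2$ are wrong in up to 31\% and 41\% of trials.

Errors of the plasmodium are not symmetric, however. In the data
of~\cite{adamatzky} it takes wrong turns, branches and merges, but never vanishes
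and never appears from nothing. We use this to overcome all three obstacles in a
probabilistic model of the gates. Branching errors supply the fan-out, and the error
of a whole circuit can be made arbitrarily small (Proposition~\ref{flat}). For every
fixed function we also find the order of growth of the number of gates required
(Propositions~\ref{upper} and~\ref{lower}). We know of no earlier design of Physarum
circuits, in any model with the measured error rates, whose reliability tends to one.

Section~\ref{methods} defines the model. In Sect.~\ref{spreading} one plasmodium is
turned into many nearly independent ones. Reliable gates are built in
Sect.~\ref{gates} and cascaded economically in Sect.~\ref{cascading}. The matching
lower bound and the half-adder are the subject of Sect.~\ref{adder}.
Section~\ref{discussion} sets out the limits of the model.

\section{Model and Methods}
\label{methods}

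A gate has inputs $x,y$ on one side and outputs $p,q$ on the other. An occupied
channel represents $1$ and an empty channel $0$. Ideally $P_1$ gives $p=xy$ and
$q=x+y$, where $+$ is disjunction, and $P_2$ gives $p=\overline xy$ and $q=x$.
Table~\ref{data} shows what was observed. We write $p_{xy}$ and $q_{xy}$ for the
probabilities that $P_1$ occupies $p$ and $q$ on input $\langle x,y\rangle$, and
$p'_{xy}$ and $q'_{xy}$ for those of $P_2$. These twelve numbers form a
\emph{table}. Since some output is always occupied, the outcomes `$p$ only',
`$q$ only' and `both' have probabilities $1-q_{xy}$, $1-p_{xy}$ and
$p_{xy}+q_{xy}-1$, and likewise for $P_2$.

\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc|cc}
gate & $xy$ & $p$ only & $q$ only & both & $\Pr(p=1)$ & $\Pr(q=1)$\\ \hline
$P_1$ & 01 & 2 & 17 & 3 & 5/22 & 20/22\\
      & 10 & 3 & 9 & 1 & 4/13 & 10/13\\
      & 11 & 0 & 1 & 6 & 6/7 & 1\\ \hline
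$P_2$ & 01 & 21 & 4 & 4 & 25/29 & 8/29\\
      & 10 & 5 & 16 & 6 & 11/27 & 22/27\\
      & 11 & 4 & 13 & 5 & 9/22 & 18/22
\end{tabular}
\caption{Counts from~\cite[Fig.~4]{adamatzky} and the measured table. The last row
sums to 22, although 21 trials are reported. Deleting any one trial from it changes
its probabilities by less than $0.04$, which Proposition~\ref{box} covers.}
\label{data}
\end{table}

A \emph{network} is a finite acyclic arrangement of gates $P_1$, $P_2$ and their
mirror images. Each channel runs from a source or a gate output to a gate input or a
dead end. Every source and every port has exactly one channel, so there is no
fan-out. Each input variable has one source. Any other source is always empty or
always inoculated, and in the latter case is a \emph{seed}. A network is \emph{flat}
if it can be drawn in the plane without crossings.

A \emph{bundle} is a set of channels. Its value is $1$ if at least one of them is
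occupied. Each output bit is read from its own bundle of dead ends, called a
\emph{pad}. Thus the observer only checks whether a marked region contains
plasmodium.

Gates in an assembly need not be identical or independent. We say that a network
behaves with \emph{drift} $\tau$ if every gate obeys two rules.
\begin{enumerate}
\item Its outputs are both empty exactly when its inputs are both empty.
\item Given the outputs of all other gates that are not downstream of it, a gate
with non-empty input occupies each output with probability within $\tau$ of the
table entry.
\end{enumerate}
Drift zero means independent gates that follow the table. A network has
\emph{error at most $\delta$} if, for every input and every behaviour with the
stated drift, all pads are correct with probability at least $1-\delta$.

Put
\[
s=p_{01}+p_{10},\quad t=q_{01}+q_{10},\quad \rho=\frac{t-1}{t-q_{11}},\quad
\beta=p'_{01},\quad \gamma=\max(p'_{10},p'_{11}).
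\]
A table is \emph{admissible} if
\begin{itemize}
\item[(A)] on each non-empty input, all three outcomes of $P_2$ have positive
probability;
\item[(B)] $0<s<1<t$ and $2\rho\,(p_{11}-s)>s(1-s)$;
\item[(C)] $(2\rho-1)\beta>\rho\gamma$.
\end{itemize}
These conditions will provide branching, amplification and inhibition respectively.
Note that $0<\rho\le1$ and $p_{11}>s$.

\begin{proposition}
\label{box}
Every table whose entries are within $0.06$ of the measured ones is admissible.
\end{proposition}

\begin{proof}
The entries for $P_2$ are below $0.93$, and $p'_{xy}+q'_{xy}\ge33/29-0.12>1$. This
gives (A). Next, $0.41<s<0.655$, $p_{11}>0.797$, $t>1.558$ and $1-q_{11}\le0.06$.
Hence $\rho>0.558/0.618>0.9$, and
$2\rho(p_{11}-s)>1.8\cdot0.142>1/4\ge s(1-s)$. This gives (B). Finally $\beta>0.8$
and $\gamma<0.47$, so $(2\rho-1)\beta>0.64>\rho\gamma$.
\end{proof}

From now on an admissible table is fixed, and constants may depend on it. Logarithms
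are natural, and error parameters $\eps,\delta$ lie in $(0,1/2)$.

We reveal gates and subnetworks one at a time, from upstream to downstream. By
averaging, rule~2 holds for each subnetwork conditionally on the past. Two tools
will be used repeatedly.

\emph{Continuity.} Drift $\tau$ changes the outcome law of one gate by at most
$2\tau$ in total variation. It therefore changes the law of a subnetwork of $k$
gates by at most $2k\tau$.

\emph{Comparison.} A random row $X$ of channels is \emph{$a$-dense} if it can be
coupled with a row $Y$ of independent bits of mean $a$ so that $X\ge Y$. It is
\emph{$a$-sparse} if the same holds with $X\le Y$. We add `up to $\eta$' if the
inequality may fail with probability $\eta$. Cut an $a$-dense row into equal groups
$X_i$, each feeding its own subnetwork with one output. Suppose that, given the
past, this output is occupied with probability at least $f(X_i)$, where $f$ is
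increasing. Then the row of outputs is $\mathbb Ef(Y_1)$-dense.

To see this, generate the $i$th output by comparing its conditional probability with
a fresh uniform variable $U_i$. The bits $\mathbf 1[U_i<f(Y_i)]$ are independent,
and they lie below the outputs whenever $X\ge Y$. In the same way, an upper bound
$f$ gives an $\mathbb Ef(Y_1)$-sparse row if $X$ is sparse and $f$ is increasing, or
if $X$ is dense and $f$ is decreasing. The exceptional probability $\eta$ does not
grow.

\section{Spreading of Physarum localizations}
\label{spreading}

\begin{proposition}
\label{spreader}
There are $w,\tau>0$ with the following property. For every $n$ there is a flat
seedless network, a \emph{spreader}, with $n$ inputs, $n$ outputs and $O(n^2)$
gates. Under drift $\tau$, on any non-empty input, its outputs are $w$-dense up to
$5e^{-wn}$.
\end{proposition}

The proof compares the plasmodia with branching and coalescing random walks. Product
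invariant laws and extreme paths are standard tools for such
walks~\cite{sun,hartarsky}. We derive the version we need.

\begin{proof}
A \emph{block} is a chain of gates $P_2$ in which $p$ and $q$ feed the next $x$ and
$y$. At drift zero it runs a Markov chain on the three non-empty states, with
positive transition probabilities by (A). As the chain is lengthened, the
probabilities of `$p$ only', `$q$ only' and `both' tend to positive limits
$u_0,v_0,w_0$ that do not depend on the non-empty input.

A \emph{wall} has vertical tracks indexed by integers, and rows $1,\dots,T+1$. For
each $i\equiv j\pmod 2$, row $j$ has a block on tracks $i,i+1$, said to be at
position $i$. Each block is oriented so that $p$ lies on the even track. The inputs
and outputs are tracks $1,\dots,n$ at the top and bottom. Only the $O(T(n+T))$
blocks reachable from the inputs need be built.

Consider first an infinite \emph{ideal wall}, with positive parameters $u+v+w=1$.
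Each block independently opens its even output, its odd output, or both, with
probabilities $u,v,w$. A block with non-empty input occupies its open outputs. Let
$\nu$ be the product law with density $w/(v+w)$ on even tracks and $w/(u+w)$ on odd
tracks. Both densities exceed $w$. Under $\nu$ the three non-empty states of a pair
have probabilities in the ratio $u:v:w$, so every row preserves $\nu$.

Let $T$ be the least even integer with $T\ge8n/w^2$. We claim that, on any non-empty
input,
\begin{equation}
\label{mixing}
\text{the outputs of the ideal wall are within $5e^{-wn}$ of $\nu$ in total
variation.}
\end{equation}
Start at an occupied input and always take the rightmost open output. The position
makes $T$ independent steps $\pm1$. Their means alternate between $2(u+w)-1$ and
$2(v+w)-1$, so the mean displacement is $wT$. By Hoeffding's inequality the
displacement exceeds $wT/2>n$, except with probability $e^{-w^2T/8}\le e^{-n}$. The
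leftmost path behaves symmetrically. Thus, except with probability $2e^{-n}$, the
two paths end on opposite sides of $[0,n]$.

On this event, every open path from the first row to an output shares a block with
one of the two extreme paths. Indeed it ends between them, it does not start
strictly between them, and differences of positions are even and change by at most
$2$ per step. So the occupied outputs are exactly those joined by an open path to
\emph{some} block of the first row. This set does not depend on the input. Now run
the same wall from a row with law $\nu$. That row has an occupied track among
$1,\dots,n$ except with probability $e^{-wn}$. The two runs therefore give equal
outputs except with probability $4e^{-n}+e^{-wn}$, which proves~\eqref{mixing}.

Finally take $u=u_0+w_0/3$, $v=v_0+w_0/3$ and $w=w_0/3$. Fix the block length, and
then $\tau$ by continuity, so that a real block gives `$p$ only' with probability at
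most $u$ and `$q$ only' with probability at most $v$. Using a fresh uniform variable
for each block, we can make the outcome of a real block with non-empty input contain
the open outputs of the ideal block. Row by row, the real wall then occupies every
channel that the ideal wall occupies. The result follows from~\eqref{mixing}.
\end{proof}

The opposite operation brings a bundle back to a single channel.

\begin{proposition}
\label{collector}
For every $M$ and $\eta>0$ there is a flat seedless network, a \emph{collector},
with $M$ inputs and one output. Under sufficiently small drift, every non-empty
input occupies the output with probability within $\eta$ of $\rho$.
\end{proposition}

\begin{proof}
Take $n=2^d\ge M$ channels with the law $\nu$ for the parameters $u_0,v_0,w_0$. Feed
them to a complete binary tree of gates $P_1$ that passes on the outputs $q$. At
drift zero the first level gives independent bits with a common mean $a\in(0,1)$.
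Each further level replaces $a$ by $ta(1-a)+q_{11}a^2$. In the variable
$z=(t-q_{11})a/t$ this is the map $z\mapsto tz(1-z)$, with $1<t\le2$. After one step
$z$ lies in $(0,1/2]$. There the map is increasing, and it is above the diagonal for
$z<1-1/t$ and below it for $z>1-1/t$. Hence $z\to1-1/t$, that is, $a\to\rho$.

Choose $d$ so that the mean at the root is within $\eta/4$ of $\rho$ and
$5e^{-w_0n}<\eta/4$. Above the tree place a wall of the height used
in~\eqref{mixing} for $u_0,v_0,w_0$. It has finitely many blocks. If they are long
enough, its law at drift zero is within $\eta/4$ of the ideal law. By continuity,
small drift adds at most $\eta/4$ more.
\end{proof}

Together these networks give a \emph{booster}. Fix $0<\rho'<\rho$ and put
$\eta=(\rho-\rho')/2$. Choose $M\ge1/w$ with $(1-w)^M\le\eta$. Take a spreader of
width $nM$ and feed each group of $M$ consecutive outputs to a collector. Apply
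comparison with $f=\rho-\eta$ on non-empty groups and $f=0$ on the empty group.
Since $(\rho-\eta)(1-\eta)\ge\rho'$, any non-empty input yields $n$ outputs that are
$\rho'$-dense up to $5e^{-n}$. The booster is flat and seedless, it has $O(n^2)$
gates, and the drift it tolerates does not depend on $n$.

\section{Reliable Physarum gates}
\label{gates}

Gate $P_2$ inhibits weakly: a plasmodium in $x$ lowers the frequency of $p=1$ from
$25/29$ to about $0.41$. We enlarge this difference by iterated composition, in the
manner of Moore and Shannon~\cite{moore} and Valiant~\cite{valiant}. For circuits
with free copying, the role of an amplifier combined with a noisy negation is
analysed in~\cite{shutty}.

\begin{proposition}
\label{filter}
For $0<l<h<1$ there are $b,\tau>0$ with the following property. For every $\eps$
there is a flat seedless network, a \emph{filter}, with one output and
$\eps^{-O(1)}$ gates and inputs. Under drift $\tau$, a row of filters turns an
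$l$-sparse row into an $\eps$-sparse row, and an $h$-dense row into a $b$-dense row.
\end{proposition}

\begin{proof}
On independent inputs of mean $a$, output $p$ of gate $P_1$ has mean
\[
g(a)=sa(1-a)+p_{11}a^2 .
\]
Let $g_\pm$ be the polynomials obtained when each $p_{xy}$ with $xy\ne00$ is
replaced by $p_{xy}\pm\tau$, truncated to $[0,1]$. As $p_{11}>s$, these bounds are
increasing functions of $\langle x,y\rangle$.

A \emph{stage} with parameter $\mu>0$ consists of $M=\lceil\mu/s^j\rceil$ complete
binary trees of gates $P_1$. Each tree has depth $j$ and passes on the outputs $p$.
The roots feed a collector of accuracy $\eta$. By comparison, a row of stages turns
$a$-sparse rows into $G^+(a)$-sparse rows and $a$-dense rows into $G^-(a)$-dense
rows, where
\[
G^\pm(a)=\rho_\pm\bigl(1-(1-g_\pm^{\,j}(a))^M\bigr).
\]
Here $g_\pm^{\,j}$ is the $j$th iterate, and $\rho_\pm$ is $\rho\pm\eta$ truncated
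to $[0,1]$.

In Appendix~A we use condition (B) to choose two stages, with maps $G_0^\pm$ and
$G_1^\pm$, and constants $\tau>0$, $0<b'<b$ and $\lambda<1$, such that
\begin{equation}
\label{stages}
G_0^+(l)\le b',\qquad G_0^-(h)\ge b,\qquad
G_1^+(a)\le\lambda a\ \ (0\le a\le b'),\qquad G_1^-(b)\ge b .
\end{equation}
The filter is a tree with one level of the first stage followed by $r$ levels of the
second. An $h$-dense row becomes $b$-dense and stays so. An $l$-sparse row becomes
$\lambda^rb'$-sparse. Take $r=O(\log(1/\eps))$. The size is $e^{O(r)}$.
\end{proof}

A \emph{module} is a network that acts on bundles. It \emph{fails} if its output
values differ from the prescribed function of its input values.

\begin{proposition}
\label{modules}
There is $\tau>0$ such that for every $\eps$ the following modules exist:
\begin{enumerate}
\item[(i)] flat seedless modules for $x+y$ and for copying,
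$x\to\langle x,x\rangle$;
\item[(ii)] a seedless module for $\overline xy$;
\item[(iii)] a flat module, with seeds, for $\overline x$.
\end{enumerate}
They have $\eps^{-O(1)}$ gates and act on bundles of a common width
$W=O(\log(1/\eps))$. Under drift $\tau$ each fails with probability at most $\eps$,
whichever of its input channels are occupied.
\end{proposition}

\begin{proof}
By (C) we can fix $0<\rho'<\rho$ and $l,h$ with
\[
\rho'\gamma+(1-\rho')\beta<l<h<\rho'\beta .
\]
In particular $\gamma<\beta$. Take $b$ from Proposition~\ref{filter}. Take $\tau$
small enough for the spreaders, boosters and filters, and smaller than $1-\beta$ and
the gaps in the display. None of these choices depends on $\eps$. Choose $W$ with
$7e^{-wW}\le\eps$ and $5e^{-W}+e^{-bW}\le\eps/2$.

(i) Feed the input bundle or bundles to a spreader of width $2W$, and cut its
outputs into two bundles. Empty input gives empty outputs. Otherwise both bundles
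are non-empty, except with probability $5e^{-2wW}+2e^{-wW}\le\eps$.

(ii) Take $W$ filters with parameter $\eps/(2W)$, and let $n\ge W$ be their total
number of inputs. Pass each of $x$ and $y$ through a booster with $n$ outputs. Join
the $i$th outputs of the boosters to the inputs $x$ and $y$ of a gate $P_2$. The $n$
outputs $p$ feed the filters, and the outputs of the filters form the result.

If $x=y=0$, all channels are empty. If $x=0$ and $y=1$, a gate whose input $y$ is
occupied gives $p=1$ with probability at least $\beta-\tau$. So the row of outputs
$p$ is $h$-dense up to $5e^{-n}$, and the result is empty with probability at most
$5e^{-n}+(1-b)^W\le\eps$.

Now let $x=1$. Whatever its input $y$, a gate gives $p=1$ with probability at most
$\gamma+\tau$ if its input $x$ is occupied, and at most $\beta+\tau$ otherwise. This
bound is decreasing, so the row of outputs $p$ is $l$-sparse up to $5e^{-n}$. The
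result is non-empty with probability at most $5e^{-n}+\eps/2\le\eps$.

(iii) In (ii), replace the booster of $y$ by a seed next to each of the $n$ gates
$P_2$. The same estimates hold. The only crossings came from interleaving the two
rows, and they are now gone.
\end{proof}

Fix this $\tau$. Let $F$ be a Boolean function, possibly with several outputs,
computed by an ordinary circuit of two-input {\sc nor} gates. Let $K$ be the number
of its inputs and outputs, and let $S$ be $K$ plus the number of its gates.

\begin{proposition}
\label{flat}
For every $\delta$, a flat network of $(S/\delta)^{O(1)}$ gates computes $F$ with
error at most $\delta$ under drift $\tau$.
\end{proposition}

\begin{proof}
Draw the circuit with explicit copying nodes, with all wires running downwards, and
with $O(S^2)$ crossings. Remove the crossings in the standard way~\cite{mccoll}. If
$z=\mathrm{NOR}(x,y)$, then $\mathrm{NOR}(\mathrm{NOR}(x,z),\mathrm{NOR}(z,y))$ is a
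planar circuit for the equivalence $x\equiv y$. If $z'=(x\equiv y)$, then
$\langle x\equiv z',z'\equiv y\rangle=\langle y,x\rangle$.

We now have a planar circuit of $O(S^2)$ disjunctions, negations and copying nodes.
Replace each by its flat module, with $\eps$ of order $\delta/S^2$. Complete each
input channel to a bundle by adding empty channels. A union bound over the modules
finishes the proof.
\end{proof}

In the measured table $q_{11}=1$, so $\rho=1$. At drift zero a collector then
replaces a pad by one channel, with arbitrarily small extra error.

\begin{finding}
Independent gates with the measured frequencies can be assembled, without forks or
crossings, into a network that computes any given Boolean function with reliability
arbitrarily close to 100\%. Each input and each output is a single channel. This
includes the two gates and the half-adder of~\cite{adamatzky}.
\end{finding}

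\section{Cascading of Physarum gates}
\label{cascading}

The cost in Proposition~\ref{flat} is polynomial in $1/\delta$. If channels may
bridge one another, we can use modules of fixed size instead. We combine them by von
Neumann's multiplexing~\cite{neumann}, with restoration on an expander as in
Pippenger~\cite{pippenger}. Two further tasks arise here. A single plasmodium must
be encoded without faultless copying, and a pad with value $0$ must be cleared of
every stray plasmodium.

\begin{proposition}
\label{upper}
Put $L=\log(S/\delta)$. A network of $O(SL+KL^2)$ gates computes $F$ with error at
most $\delta$ under drift $\tau$. It has no seed if all outputs of $F$ vanish on the
zero input, and one seed otherwise.
\end{proposition}

\begin{proof}
\emph{Removing negation.} If $F$ vanishes on the zero input, let $z$ be the
disjunction of all inputs. Otherwise let $z$ be a seed, treated as one more input.
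Replace each $\mathrm{NOR}(x,y)$ by $\overline{(x+y)}\,z$. If $z=1$ nothing changes,
and if $z=0$ all outputs are correctly $0$. So $F$ is computed by $O(S)$ operations
of types (i) and (ii).

\emph{The graph.} For every square $N$ there is an $8$-regular multigraph on $N$
vertices whose non-trivial eigenvalues have modulus at most
$5\sqrt2$~\cite[Sect.~8]{hoory}. A fixed power of it has constant degree $D$, and
its normalized adjacency matrix $A$ has norm at most $1/13$ on vectors of sum zero.
For a set $X$ of vertices, the vector $A\mathbf 1_X-(|X|/N)\mathbf 1$ thus has
squared norm at most $|X|/169$. If $|X|\le N/4$, a vertex with at least half of its
edges ending in $X$ contributes at least $1/16$ to this. Hence
\begin{equation}
\label{expansion}
\text{if $|X|\le N/4$, at most $|X|/10$ vertices have at least half of their edges
ending in $X$.}
\end{equation}

\emph{Layers and cables.} Put $\eps_0=\min\{(2e)^{-100},1/(4D)\}$. Making $D$ copies
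and taking the majority of $D$ bits both vanish on the zero input. By the first step
and Proposition~\ref{modules}, these two operations and those of types (i) and (ii)
have seedless modules that fail with probability at most $\eps_0$. Their size and
bundle width $W$ are constants, and $7e^{-wW}\le\eps_0$.

A \emph{layer} consists of $N$ modules in parallel. It is \emph{good} if at most
$N/100$ of them fail. The failure bounds hold conditionally on the past, so a layer
is good except with probability $2^N\eps_0^{N/100}\le e^{-N}$. A \emph{cable}
consists of $N$ bundles, one for each vertex. It \emph{carries} a bit if at most
$N/20$ bundles have the wrong value.

\emph{Inputs.} Send each input channel into a spreader of width $NW$ and cut the
outputs into $N$ bundles. Input $0$ leaves them all empty. For input $1$, the
bundles of the comparison row are empty independently, each with probability at most
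$\eps_0$. So the cable carries the input except with probability
$e^{-N}+5e^{-wNW}\le6e^{-N}$. This costs $O(N^2)$ gates per input.

\emph{Operations.} Perform each operation by a layer acting bundle by bundle. Then
\emph{restore} each resulting cable with two more layers. In the first, every vertex
makes $D$ copies of its bundle and sends one along each edge. In the second, it takes
the majority of the bundles it receives. Suppose the incoming cables carry their
bits and the layers are good. Then at most $2N/20+2N/100<N/4$ vertices send a wrong
copy. By~\eqref{expansion}, at most $N/40+N/100<N/20$ bundles end up wrong. So the
new cable carries the correct bit.

\emph{Outputs.} Restore each output cable $2N$ more times, and let all channels of
the last cable form the pad. If all layers are good, a cable carrying $1$ gives a
non-empty pad. For a cable carrying $0$, let $X_r$ be the set of its non-empty
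bundles after $r$ restorations. A seedless module with empty input has empty output.
So a vertex of $X_{r+1}$ either has at least half of its edges ending in $X_r$, or
is a neighbour of $X_r$ whose majority module has failed. When $|X_r|\le N/20$ this
gives
\[
\mathbb E\bigl(|X_{r+1}|\bigm|\text{past}\bigr)\le(1/10+D\eps_0)|X_r|\le|X_r|/e .
\]
Let $I_r$ indicate that $|X_0|,\dots,|X_r|\le N/20$. By induction
$\mathbb E(|X_r|I_r)\le Ne^{-r}$. Good layers imply $I_{2N}=1$. So the event that
the layers are good and the pad is occupied has probability at most
$Ne^{-2N}\le e^{-N}$.

There are $O(S+KN)$ layers in all. The error is $O((S+KN)e^{-N})$, which is at most
$\delta$ for a suitable square $N=O(L)$. The number of gates is $O(SN+KN^2)$.
\end{proof}

\section{Optimal one-bit half-adder}
\label{adder}

For a fixed function, Proposition~\ref{upper} uses $O(\log^2(1/\delta))$ gates. A
constant or a disjunction of variables needs no gates at all, since sources can lead
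straight to the pad. We show that no other function admits a smaller order. The idea
of multiplying a length by a width comes from the bound of Moore and Shannon for
relay networks~\cite{moore}.

\begin{proposition}
\label{lower}
Suppose that the gates are independent, and that on every non-empty input the
outcomes `$p$ only' and `$q$ only' each have probability at least $c_0>0$. Let $f$
be a one-output function that is neither constant nor a disjunction of variables.
Every network computing $f$ with error at most $\delta$ has at least
$\Lambda(\Lambda-1)/2$ gates, where $\Lambda=\log(1/\delta)/\log(1/c_0)$. Any number
of seeds and bridges is allowed.
\end{proposition}

\begin{proof}
Let $J$ be the set of variables whose value $1$ forces $f=1$. The function $f$ is at
least the disjunction of $J$, and is not equal to it. So there is an input $\xi$
that vanishes on $J$ and has $f(\xi)=1$. Call a source \emph{active} if it is
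occupied under $\xi$. Each active source is also occupied under some input with
$f=0$.

The \emph{distance} of a gate is the least number of gates, itself included, on a
directed path from it to the pad. Fix an integer $j$ with $1\le j<\Lambda$, and let
$V$ be the set of gates at distance $j$. It suffices to prove $|V|\ge\Lambda/2$,
because there are at least $\Lambda-1$ such sets and they are disjoint. Call a
channel \emph{committed} if every maximal directed path starting with it enters $V$.

A plasmodium follows a prescribed path through at most $j$ unrevealed gates with
probability at least $c_0^{\,j}>\delta$. This has two consequences.

First, every path from an active source to the pad passes through $V$. Along a path
the distance falls by at most one per gate. So a path avoiding $V$ either has no
gates or starts at distance below $j$. An input with $f=0$ that occupies this source
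would then have error above $\delta$.

Second, the channel of an active source is not committed. Otherwise, by rule~1, some
gate of $V$ surely receives a plasmodium whenever the source is occupied. Reveal the
gates in order, and stop just before the first such gate. From there the pad is
reached with probability at least $c_0^{\,j}$. Again an input with $f=0$ has error
above $\delta$.

Let $B_1$ and $B_2$ be the sets of gates outside $V$ with exactly one and exactly
two committed outputs. The committed channels are precisely the inputs of the gates
in $V\cup B_2$, so there are $2|V|+2|B_2|$ of them. Of these, $|B_1|+2|B_2|$ leave
gates of $B_1\cup B_2$. Hence $|B_1|\le2|V|$.

Run the network on $\xi$. With probability at least $c_0^{|B_1|}$, no gate of $B_1$
occupies its committed output. On this event no committed channel is occupied.
Indeed, the first such channel could not leave a source or a gate of $B_1$. Nor
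could it leave a gate of $V\cup B_2$, whose inputs are committed and so still empty.
Thus no plasmodium enters $V$, and the pad is empty although $f(\xi)=1$. Therefore
$c_0^{2|V|}\le\delta$, that is, $|V|\ge\Lambda/2$.
\end{proof}

Every drift $0<\tau\le1$ permits a behaviour of this kind with $c_0=\tau/2$. Let
each gate follow the table with probability $1-\tau$, and otherwise occupy one
output chosen by a fair coin. The half-adder
$\langle x,y\rangle\to\langle\overline xy+x\overline y,\,xy\rangle$ vanishes on the
zero input, and its carry is not a disjunction. Propositions~\ref{box}, \ref{upper}
and~\ref{lower} now give the following.

\begin{finding}
For every table within $0.06$ of the measured one, and every sufficiently small
drift $\tau>0$, the least number of gates in a one-bit half-adder with error at most
$\delta$ is $\Theta(\log^2(1/\delta))$ as $\delta\to0$. This order is attained with
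no plasmodia other than the inputs. The same holds for the full adder and for the
ideal functions of $P_1$ and $P_2$.
\end{finding}

\section{Discussion}
\label{discussion}

In the model studied here, the 69\% and 59\% reliabilities of the ballistic gates
put no ceiling on the reliability of circuits made from them. Branching, which counts
as an error in a single gate, provides copies of a signal. Gate $P_1$ amplifies
differences of density, and gate $P_2$ provides enough inhibition for negation.

These are theorems about a model, and we report no experiments or simulations. The
constants in the constructions are far too large for a Petri dish. The radius $0.06$
concerns the table for which a network is designed. The drift $\tau$ tolerated by a
given design is a separate constant, which we have not evaluated. Since $\tau$ does
not depend on $\delta$ or on the function, one calibration of finite precision serves
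for all circuits. Table~\ref{data} rests on 7 to 29 trials per row, so its sampling
error may exceed $0.06$. Conditions (A)--(C) can be tested by further trials on
isolated gates.

The model also assumes that channels carry plasmodia forwards without loss, and that
plasmodia reach each gate with the relative timing of the isolated experiments.
Assembled gates were seen to behave differently from isolated
ones~\cite{adamatzky}, and drift covers such effects only when they are small. Some
assumption on loss is unavoidable, because the death of an input plasmodium before
its first junction cannot be corrected.

It remains open whether a flat half-adder can have size polynomial in
$\log(1/\delta)$.

\section*{Appendix A}

We choose the two stages that satisfy~\eqref{stages}. Write $g(a)=sa+ca^2$, where
$c=p_{11}-s>0$. For $0<a\le h$ we have $g^i(a)\le(s+ch)^ia$, and $s+ch<1$. Hence the
product in
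\[
\frac{g^j(a)}{s^j}=a\prod_{i=0}^{j-1}\Bigl(1+\frac cs\,g^i(a)\Bigr)
\]
converges uniformly on $(0,h]$. The limit $\varphi(a)$ of the left side is the
classical Koenigs function of $g$. It is strictly increasing, because every factor
is. The product is $1+O(a)$ uniformly in $j$, so $g^i(a)=s^ia(1+O(a))$ uniformly in
$i$. Substituting this back gives
\[
\varphi(a)=a+\kappa a^2+O(a^3),\qquad \kappa=\frac{c}{s(1-s)} .
\]
Condition (B) says that $\sigma=\kappa-1/(2\rho)$ is positive.

Put $H_\mu(a)=\rho(1-e^{-\mu\varphi(a)})$. For fixed $\mu$, the ratios $G^\pm/H_\mu$
can be made uniformly close to $1$ on $(0,h]$. Indeed, as $j\to\infty$ we have
$g^j(a)\to0$ and $Mg^j(a)/(\mu\varphi(a))\to1$ uniformly. This gives the claim for
the formulas with $\eta=\tau=0$. For fixed $j$, the polynomials $G^\pm(a)/a$ have
coefficients continuous in $\eta$ and $\tau$, and $H_\mu(a)/a$ is bounded away from
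zero. So we may choose first $j$, then $\eta$ and the collector, and then $\tau$.

It therefore suffices to find $\mu_0,\mu_1>0$ and $0<b'<b<h$ with
\[
H_{\mu_0}(l)<b',\qquad H_{\mu_0}(h)>b,\qquad
\sup_{0<a\le b'}\frac{H_{\mu_1}(a)}{a}<1,\qquad H_{\mu_1}(b)>b .
\]
Choose $z$ and $\theta\in(0,1)$ with $\varphi(l)<\theta z<z<\varphi(h)$. For small
$b>0$ put
\[
b'=\theta b,\qquad \mu_0=\frac{b}{\rho z},\qquad
\mu_1=\frac1\rho\Bigl(1-\sigma\,\frac{1+\theta}{2}\,b\Bigr).
\]
Then $H_{\mu_0}(l)\le b\varphi(l)/z<b'$, and
$H_{\mu_0}(h)=b\varphi(h)/z+O(b^2)>b$. Also, uniformly for $0<a\le b$,
\[
\frac{H_{\mu_1}(a)}{a}
=\rho\mu_1\Bigl(1+\bigl(\kappa-\tfrac12\mu_1\bigr)a+O(a^2)\Bigr)
=1+\sigma\Bigl(a-\frac{1+\theta}{2}\,b\Bigr)+O(b^2).
\]
For $a\le b'$ this is at most $1-\sigma(1-\theta)b/2+O(b^2)$. At $a=b$ it equals
$1+\sigma(1-\theta)b/2+O(b^2)$. All four inequalities hold once $b$ is small enough.

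\end{document}
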